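\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}

\title{Bipartite graphs with $m$ edges have Ramsey number $o(2^{\sqrt m})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $H$ be a bipartite graph with $m$ edges and no isolated vertices. Alon, Krivelevich and Sudakov showed that its Ramsey number is $2^{O(\sqrt m)}$, and Johst and Person lowered the constant in the exponent to $2\sqrt2$. We lower it to $1$, which matches the best known constant for the single graph $K_{t,t}$. We then show that this graph is the only obstacle to further progress in the density form of the problem: any saving in the exponent for $K_{t,t}$ passes to all $H$, up to a constant factor and a logarithmic term. Together with a recent bound for Zarankiewicz numbers this gives $r(H)\le 2^{\sqrt m-c(\log m)^2}$ for large $m$, and a corresponding bound for every fixed number of colors.
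\end{abstract}

\maketitle

\noindent\textbf{AI disclosure.}
This paper, including its proofs, was written by an AI model.

\section{Introduction}

For a graph $H$ and an integer $q\ge2$, the Ramsey number $r_q(H)$ is the smallest $n$ for which every coloring of the edges of $K_n$ with $q$ colors has a monochromatic copy of $H$. We abbreviate $r_2(H)$ to $r(H)$. Throughout, $H$ has $m\ge1$ edges and no isolated vertices.

Erd\H{o}s and Graham~\cite{EG} asked how large $r(H)$ can be in terms of $m$, and conjectured that for $m=\binom n2$ the maximum is attained by $K_n$. Erd\H{o}s later proposed the weaker bound $r(H)\le2^{O(\sqrt m)}$, which Sudakov~\cite{Sudakov} proved. Very recently Dragani\'c and Sudakov~\cite{DS} obtained $r_q(H)\le q^{16q\sqrt m}$ for every $q$.

The bipartite case was the first to be treated. Alon, Krivelevich and Sudakov~\cite{AKS} proved $r(H)\le2^{16\sqrt m+1}$ for bipartite $H$, and Johst and Person~\cite{JP} improved this to
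\begin{equation}\label{eq:JP}
 r(H)\le2^{(2\sqrt2+o(1))\sqrt m}.
\end{equation}
This is the best bound for general bipartite graphs that we know of.

Much more is known for the biclique $K_{t,t}$, where $t=\sqrt m$. It is convenient to state the results in density form. We say that a real number $n>0$ \emph{forces $H$ at density $p$} if $H$ is a subgraph of every bipartite graph which has at least $n$ vertices in each class and edge density at least $p$. By considering the most frequent color across a bisection, we see that
\begin{equation}\label{eq:ramsey}
 r_q(H)\le2\lceil n\rceil\qquad\text{whenever $n$ forces $H$ at density $1/q$.}
\end{equation}

The counting argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} shows that $O(t2^t)$ forces $K_{t,t}$ at density $1/2$. For the Ramsey problem, Conlon~\cite{Conlon2008} replaced the factor $t$ by $\log t$. Mubayi~\cite{Mubayi} and Person~\cite{Person} replaced it by a constant, in the density form. The recent preprint~\cite{Biclique} goes below $2^t$. In our terminology its result reads as follows.

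\begin{theorem}[{\cite[Theorem~5.1]{Biclique}}]\label{thm:biclique}
Fix $0<p<1$ and put $h=\lceil(2p)^{-3/2}\rceil$. For every sufficiently large integer $t$, the number
\[
 p^{-t+(\log_2t)^2/(1000h^2)}
\]
forces $K_{t,t}$ at density $p$.
\end{theorem}

We close the exponential gap between~\eqref{eq:JP} and these bounds. The leading constant comes from a short dependent random choice argument.

\begin{theorem}\label{thm:basic}
Let $0<p\le1/2$ and let $H$ be a bipartite graph with $m$ edges and no isolated vertices. Then $8mp^{-\lfloor\sqrt m\rfloor}$ forces $H$ at density $p$.
\end{theorem}

Our main result says that a saving in this exponent for bicliques yields a saving for every bipartite graph. It uses nothing about how the biclique bound was proved, and it needs that bound only at the given density.

\begin{theorem}[Transfer theorem]\label{thm:transfer}
For every $0<p\le1/2$ there is $m_0$ such that the following holds. Let $m\ge m_0$, put $t=\lfloor\sqrt m/2\rfloor$, and let $0\le\sigma\le t$. If $p^{-t+\sigma}$ forces $K_{t,t}$ at density $p$, then
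\[
 8m\,p^{-\sqrt m+\sigma/50}
\]
forces at density $p$ every bipartite graph with $m$ edges and no isolated vertices.
\end{theorem}

The proofs of Theorems~\ref{thm:basic} and~\ref{thm:transfer} are self-contained. Theorem~\ref{thm:biclique} enters only in the next corollary and in its multicolor version.

\begin{corollary}\label{cor:two}
If $m$ is sufficiently large, every bipartite graph $H$ with $m$ edges and no isolated vertices satisfies
\[
 r(H)\le2^{\sqrt m-10^{-6}(\log_2m)^2}.
\]
\end{corollary}
\begin{proof}
For $p=1/2$, Theorem~\ref{thm:biclique} allows $\sigma=(\log_2t)^2/1000$ in Theorem~\ref{thm:transfer}. Then $\sigma/50=(5\cdot10^{-6}+o(1))(\log_2m)^2$, and~\eqref{eq:ramsey} gives the claim.
\end{proof}

We do not improve the bound for $K_{t,t}$ itself, nor do we determine the largest value of $r(H)$ over bipartite $H$: random colorings give only the lower bound $2^{(1/2+o(1))\sqrt m}$.

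\subsection{Organization of the paper}
Section~\ref{sec:lemmas} contains four lemmas and the proof of Theorem~\ref{thm:basic}. Section~\ref{sec:overview} explains how the lemmas fit together, and Section~\ref{sec:proof} proves Theorem~\ref{thm:transfer}. Consequences for more colors and for exponential improvements are collected in Section~\ref{sec:closing}.

\section{Auxiliary lemmas}\label{sec:lemmas}

The host graph always has classes $X$ and $Y$. For nonempty $A\subseteq X$ and $B\subseteq Y$ we put $d(A,B)=e(A,B)/(|A||B|)$. The set of common neighbors of a set $S$ inside one class is denoted by $N(S)$. By averaging, we can always pass to subsets of any prescribed smaller sizes without lowering the density. We write $x_+=\max\{x,0\}$.

We begin with the standard count from~\cite{KST}, in a form close to~\cite[Lemma~2.1]{Person}.

\begin{lemma}\label{lem:count}
Suppose that $d(X,Y)\ge d>0$ and $1\le k\le|X|$. For a uniformly random $k$-set $T\subseteq X$,
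\[
 \E|N(T)|\ge|Y|\,d^k\left(1-\frac{k^2}{d|X|}\right).
\]
\end{lemma}
\begin{proof}
A vertex $y\in Y$ lies in $N(T)$ with probability $\binom{\deg y}k/\binom{|X|}k\ge(\deg y-k)_+^k/|X|^k$. By convexity, $\E|N(T)|\ge|Y|(d-k/|X|)_+^k$. Now apply Bernoulli's inequality.
\end{proof}

The next lemma is a variant of the dependent random choice arguments in~\cite{AKS,Conlon2009,FS}. The random set is used twice: it makes most small sets have many common neighbors, and it also receives the vertices of large degree.

\begin{lemma}[Few vertices of large degree]\label{lem:drc}
Let $H$ be a bipartite graph with classes $U,W$, with $m$ edges and no isolated vertices. Let $k$ be an integer with $1\le k\le\sqrt m$ and $m<6^k$. If at most $k$ vertices of $U$ have degree greater than $k$, then $8mp^{-k}$ forces $H$ at density $p$, for every $0<p\le1/2$.
\end{lemma}
\begin{proof}
We may assume that $|X|=|Y|=n\ge8mp^{-k}$. Note that $|U|,|W|\le m$. Choose a $k$-set $T\subseteq X$ uniformly and put $B=N(T)$. As $pn\ge8m\ge8k^2$, Lemma~\ref{lem:count} gives $\E|B|\ge7m$. By convexity,
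\[
 \E\binom{|B|}k\ge\frac{\E(|B|-k)_+^k}{k!}\ge\frac{(6m)^k}{k!}\ge(m+1)\binom mk.
\]
Call a subset of $Y$ \emph{poor} if it has fewer than $m$ common neighbors, and let $Z$ count the poor $k$-subsets of $B$. A given poor set lies in $B$ with probability at most $\binom mk/\binom nk$, so $\E Z\le\binom mk$. Hence we can fix $T$ with
\[
 \binom{|B|}k\ge mZ+\binom mk.
\]
Then $|B|\ge m$, and less than a $1/m$ fraction of the $k$-subsets of $B$ are poor. Since supersets of poor sets are poor, the same holds for the $i$-subsets of $B$, for every $1\le i\le k$.

Map $W$ into $B$ by a uniformly random injection. By the union bound, with positive probability no vertex of $U$ of degree at most $k$ has its neighborhood mapped to a poor set. Fix such an injection. Map the vertices of $U$ of degree greater than $k$ injectively into $T$. Every other vertex of $U$ has at least $m$ possible images, so these vertices can be placed one after another at distinct unused vertices.
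\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basic}]
Put $k=\lfloor\sqrt m\rfloor$. Then $m<(k+1)^2\le6^k$, so neither class of $H$ contains $k+1$ vertices of degree at least $k+1$. Apply Lemma~\ref{lem:drc}.
\end{proof}

The third lemma adds one vertex to a biclique under construction. It offers many choices for that vertex, each with only a very small loss of density.

\begin{lemma}[One step]\label{lem:step}
Let $L\ge1$ and $0<\eta<1$, and let $(A,B)$ be a pair of density $d>0$. There is a nonempty $B'\subseteq B$ such that $d'=d(A,B')$ satisfies
\begin{equation}\label{eq:clean}
 d'\ge d,\qquad|B'|(d')^L\ge|B|d^L,
\end{equation}
and such that for at least $\eta d^2|B'|$ vertices $y\in B'$ the set $A_y=A\cap N(\{y\})$ is nonempty and satisfies
\begin{equation}\label{eq:step}
 |A_y|\ge(1-1/L)\,d\,|A|,\qquad d(A_y,B')\ge(1-\eta)d'.
\end{equation}
\end{lemma}
\begin{proof}
Let $B'$ maximize $|S|\,d(A,S)^L$ over all nonempty $S\subseteq B$. This gives~\eqref{eq:clean}.

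Put $s=|B'|$, and suppose that $y\in B'$ has $|A_y|=(1-\gamma)d'|A|$ with $\gamma>0$. Then $s\ge2$, and deleting $y$ multiplies the density by $1+\gamma/(s-1)$. By maximality and Bernoulli's inequality,
\[
 s\ge(s-1)\left(1+\frac\gamma{s-1}\right)^L\ge s-1+L\gamma.
\]
Thus $\gamma\le1/L$, and the first inequality in~\eqref{eq:step} holds for every $y\in B'$.

For $x\in A$ let $d_x=d(\{x\},B')$, and for $y\in B'$ put
\[
 f(y)=\sum_{x\in A_y}\bigl(d_x-(1-\eta)d'\bigr).
\]
The mean of the numbers $d_x$ is $d'$. By the Cauchy--Schwarz inequality,
\[
 \sum_{y\in B'}f(y)=s\sum_{x\in A}d_x\bigl(d_x-(1-\eta)d'\bigr)\ge s\,|A|\,\eta(d')^2.
\]
As $f(y)\le|A|$, at least $\eta(d')^2s$ vertices have $f(y)>0$. For each of them $A_y$ is nonempty and the second inequality in~\eqref{eq:step} holds.
\end{proof}

The last lemma recovers a very small loss of density. It rests on the classical random-sign argument for the Gale--Berlekamp switching game; see~\cite[Section~2.5]{AS}.

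\begin{lemma}[Regaining density]\label{lem:boost}
Suppose that $|X|=|Y|=n$ is even and $d=d(X,Y)\le1/2$. There are $A\subseteq X$ and $B\subseteq Y$ of size $n/2$ with
\[
 d(A,B)\ge d\left(1+\frac1{130\sqrt n}\right).
\]
\end{lemma}
\begin{proof}
Put $a_{xy}=1-d$ if $xy$ is an edge and $a_{xy}=-d$ otherwise. For real functions $f$ on $X$ and $g$ on $Y$, let $\xi(f,g)=\sum_{x,y}a_{xy}f(x)g(y)$. Let $\xi^*$ be the maximum of $\xi(1_A,1_B)$ over all sets $A,B$ of size $n/2$. The four values obtained from $A,B$ and their complements sum to zero, so $|\xi(1_A,1_B)|\le3\xi^*$ for all such $A,B$.

A function $f\colon X\to\{-1,1\}$ with mean $\mu$ can be written as
\[
 f=4\left(\frac12+\frac{f-\mu}4\right)+(2\mu-4)\cdot\frac12.
\]
The function in the large parentheses and the constant $1/2$ both have values in $[0,1]$ and mean $1/2$. They are therefore convex combinations of indicators of $(n/2)$-sets. Consequently $f$ is a linear combination of such indicators whose coefficients have absolute values summing to at most $10$. The same holds on $Y$, and hence
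\[
 \xi(f,g)\le300\,\xi^*\qquad\text{for all $\{-1,1\}$-valued $f,g$.}
\]

Now choose the signs $g(y)$ independently and uniformly, and put $S_x=\sum_ya_{xy}g(y)$. We have $\E S_x^2\ge d^2n$ and $\E S_x^4\le3(\E S_x^2)^2$. H\"older's inequality gives
\[
 \E|S_x|\ge\frac{(\E S_x^2)^{3/2}}{(\E S_x^4)^{1/2}}\ge d\sqrt{n/3},
\]
where we may assume $d>0$. Fix $g$ with $\sum_x|S_x|\ge dn\sqrt{n/3}$ and choose signs $f(x)$ with $f(x)S_x=|S_x|$. We obtain $\xi^*\ge dn^{3/2}/520$. A pair attaining $\xi^*$ has density $d+4\xi^*/n^2$, as required.
\end{proof}

\section{Proof overview}\label{sec:overview}

Write $\tau=\sqrt m$, and suppose that we want to save $g$ in the exponent. Lemma~\ref{lem:drc} does this unless both classes of $H$ contain more than $\tau-g$ vertices of degree greater than $\tau-g$. In that case these vertices use up almost all edges. Each class then has at most $u=\tau+O(g)$ vertices of degree greater than $\tau/12$. We shall place those vertices in a copy of $K_{u,u}$ and add the others greedily.

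The hypothesis of Theorem~\ref{thm:transfer} gives no control over the biclique it provides. Its subsets might have no common neighbors outside it, and then the greedy extension would fail. We therefore build about half of $K_{u,u}$ ourselves. This part is a random biclique $K_{\ell,\ell}$ with $\ell=u-t$, which we call the \emph{spine}. The hypothesis is applied between the two common neighborhoods of the spine. As in the two-sided dependent random choice of~\cite{AKS}, the randomness ensures that \emph{every} small subset of these neighborhoods has many common neighbors. It then does not matter which $K_{t,t}$ we are given.

Reducing a biclique problem to a smaller one inside common neighborhoods is also the approach of~\cite{Conlon2008,Mubayi,Person}. The difficulty here is that the final density must be at least $p$, since the hypothesis says nothing about any smaller density. We choose the spine in single steps, as in~\cite{Mubayi} and in the book algorithm of~\cite{CGMS}. Lemma~\ref{lem:step} keeps the loss per step well below the gain available from Lemma~\ref{lem:boost}, while still leaving exponentially many choices.

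The passage from $B$ to $B'$ in Lemma~\ref{lem:step} can discard many vertices, but only if it raises the density. We account for this by following the quantities
\begin{equation}\label{eq:ab}
 \alpha=|A|(d/p)^L,\qquad\beta=|B|(d/p)^L,
\end{equation}
where $(A,B)$ is the current pair and $d$ is its density. At the end, either the sets are large enough for the hypothesis, or the density is so high that Lemma~\ref{lem:count} already gives $K_{t,t}$.

\section{Proof of the transfer theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Fix $p$ and put
\[
 b=1/p,\qquad\tau=\sqrt m,\qquad g=\sigma/50,\qquad n=\lceil8mb^{\tau-g}\rceil.
\]
Thus $2t\le\tau<2t+2$ and $0\le g\le t/50$. We assume throughout that $m$ is large in terms of $p$. Every such requirement below is independent of $\sigma$ and $H$. Let $H$ have classes $U,W$, so that $|U|,|W|\le m$. We may assume that the host graph has $|X|=|Y|=n$ and density at least $p$.

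\medskip
\noindent\textbf{The structure of $H$.}
Put $k=\lfloor\tau-g\rfloor$. Then $1\le k\le\sqrt m$, $m<6^k$ and $n\ge8mb^k$. If some class of $H$ has at most $k$ vertices of degree greater than $k$, Lemma~\ref{lem:drc} finishes the proof. So assume that each class contains $j=k+1$ vertices of degree at least $j$. In particular $\tau-g<j\le\tau$.

Call a vertex of $H$ \emph{big} if its degree exceeds $\tau/12$, and \emph{small} otherwise. In either class, the vertices other than the $j$ just mentioned have total degree at most $m-j^2\le2\tau(\tau-j)$. The number of big vertices in that class is therefore at most
\[
 j+24(\tau-j)=\tau+23(\tau-j)\le\tau+23g.
\]
Put $u=\lfloor\tau+23g\rfloor$ and $\ell=u-t$. Then
\begin{equation}\label{eq:ell}
 t\le\ell\le2t,\qquad np^\ell\ge8mb^{t-24g}\ge8mb^{t-\sigma/2}.
\end{equation}

\medskip
\noindent\textbf{Choosing the spine.}
Set
\[
 L=\frac t{10},\qquad\eta=\frac{b^{-(t-\sigma)/2}}m\le\frac1{4t^2}.
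\]
Start with $(A,B)=(X,Y)$. In each of the first $\ell$ steps, apply Lemma~\ref{lem:step} to the current pair. Among the vertices $y$ it provides, choose uniformly one that has not been chosen before, and replace $(A,B)$ by $(A_y,B')$. Denote the chosen vertices by $y_1,\dots,y_\ell$. Then perform $\ell$ further steps with the roles of the two classes exchanged, choosing $x_1,\dots,x_\ell\in X$.

We verify that the process can always continue. Each step multiplies the density by at least $1-\eta$, and there are at most $4t$ steps. At every stage that is reached, the density $d$ of the current pair therefore satisfies
\begin{equation}\label{eq:density}
 d\ge p(1-4t\eta)\ge p(1-1/t).
\end{equation}
Define $\alpha$ and $\beta$ by~\eqref{eq:ab}. Initially both are at least $n$. By~\eqref{eq:clean} and~\eqref{eq:step}, each of the first $\ell$ steps multiplies $\beta$ by at least $(1-\eta)^L$, and $\alpha$ by at least
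\[
 (1-\eta)^L(1-1/L)\,d\ge(1-\eta)^L(1-10/t)(1-1/t)\,p.
\]
In the last $\ell$ steps the same holds with $\alpha$ and $\beta$ exchanged. Since $(1-\eta)^{4tL}\ge9/10$, we have
\[
 (1-\eta)^{4tL}(1-10/t)^{2t}(1-1/t)^{2t}\ge\e^{-23}
\]
for large $t$. Using~\eqref{eq:ell} and $m\ge4t^2$, we conclude that at every stage
\begin{equation}\label{eq:sizes}
 \min\{\alpha,\beta\}\ge\e^{-23}np^\ell\ge16t\,b^{t-\sigma/2}.
\end{equation}
Densities are at most $1$. Hence both current sets have size at least
\begin{equation}\label{eq:crude}
 p^L\min\{\alpha,\beta\}\ge16t\,b^{0.9t-\sigma/2}.
\end{equation}
By~\eqref{eq:clean}, so does the subset supplied by the next application of Lemma~\ref{lem:step}. As $d\ge p/2$, the number of choices in each step is at least
\begin{equation}\label{eq:choices}
 \eta\cdot\frac{p^2}4\cdot16t\,b^{0.9t-\sigma/2}-\ell
 =\frac{4tp^2}m\,b^{0.4t}-\ell\ge b^{0.39t}.
\end{equation}
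In particular, all $2\ell$ steps can be carried out, whatever the earlier choices were.

Put
\[
 X_0=N(\{y_1,\dots,y_\ell\}),\qquad Y_0=N(\{x_1,\dots,x_\ell\}),
\]
where the neighborhoods are taken in the whole host graph. By construction every $x_i$ lies in $X_0$, and therefore every $y_i$ lies in $Y_0$. The final pair satisfies $A\subseteq X_0$ and $B\subseteq Y_0$.

\medskip
\noindent\textbf{Small sets have many common neighbors.}
We claim that with positive probability both of the following hold.
\begin{enumerate}
\item[(a)] Every $P\subseteq X_0$ with $1\le|P|\le\tau/12$ satisfies $|N(P)|\ge m$.
\item[(b)] Every $Q\subseteq Y_0$ with $1\le|Q|\le\tau/12$ satisfies $|N(Q)\cap X_0|\ge m$.
\end{enumerate}
For large $t$ we have $n\le b^{2.05t}$ and $\tau/12\le0.17t$. Each class of the host graph thus has at most $n^{\tau/12}\le b^{0.35t^2}$ subsets of the sizes in question.

Fix such a set $P\subseteq X$ with $|N(P)|<m$. It lies in $X_0$ only if all of $y_1,\dots,y_\ell$ lie in $N(P)$. By~\eqref{eq:choices}, this has probability at most
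\[
 \bigl(mb^{-0.39t}\bigr)^\ell\le b^{-0.38t^2}.
\]
For (b), condition on the first $\ell$ steps, which determine $X_0$, and fix $Q\subseteq Y$ with $|N(Q)\cap X_0|<m$. It lies in $Y_0$ only if all of $x_1,\dots,x_\ell$ lie in $N(Q)\cap X_0$, and the same estimate applies. Hence (a) or (b) fails with probability at most $2b^{-0.03t^2}<1$. Fix an outcome for which both hold. From now on $(A,B)$ is the final pair and $d$ is its density.

\medskip
\noindent\textbf{Completing the biclique.}
Put $A^*=A\setminus\{x_1,\dots,x_\ell\}$ and $B^*=B\setminus\{y_1,\dots,y_\ell\}$. This removes at most $\ell(|A|+|B|)$ edges. By~\eqref{eq:crude}, the density $d^*=d(A^*,B^*)$ satisfies
\begin{equation}\label{eq:dstar}
 d^*\ge d-\frac{2\ell}{\min\{|A|,|B|\}}\ge d-\frac14b^{-0.9t+\sigma/2}\ge(1-\eta)d,
\end{equation}
where the last step uses $\eta d\ge\frac p{2m}b^{-0.5t+\sigma/2}$. Each set keeps at least half of its vertices. Thus $s=\min\{|A^*|,|B^*|\}$ satisfies, by~\eqref{eq:sizes} and $\sigma\le t$,
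\begin{equation}\label{eq:s}
 s\ge8t\,b^{t-\sigma/2}(p/d)^L\ge8t\,b^{0.4t}.
\end{equation}
We show that $(A^*,B^*)$ contains $K_{t,t}$.

Suppose first that $(d/p)^L>b^{\sigma/2}$. Then $d>p$. Since $t-L\ge L$, \eqref{eq:dstar} and~\eqref{eq:s} give
\[
 s(d^*)^t\ge(1-t\eta)\cdot8t\,b^{-\sigma/2}(d/p)^{t-L}\ge4t.
\]
Moreover $t^2/(d^*s)\le1/2$ by~\eqref{eq:s}. Lemma~\ref{lem:count}, applied to $(A^*,B^*)$, yields $t$ vertices of $A^*$ with at least $2t$ common neighbors in $B^*$.

Suppose now that $(d/p)^L\le b^{\sigma/2}$. Put $n_0=2\lceil b^{t-\sigma}\rceil\le4b^{t-\sigma}$. By~\eqref{eq:s} we have $s\ge n_0$. By~\eqref{eq:density} and~\eqref{eq:dstar}, we can choose $n_0$ vertices from each of $A^*$ and $B^*$ spanning density
\[
 d_0\ge d^*\ge p(1-5t\eta).
\]
If $d_0\ge p$, the hypothesis of the theorem gives $K_{t,t}$. Otherwise $d_0<1/2$, and Lemma~\ref{lem:boost} applies. Since $1/\sqrt{n_0}\ge m\eta/2$, it gives two sets of size $n_0/2\ge p^{-t+\sigma}$ spanning density at least
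\[
 p(1-5t\eta)\left(1+\frac{m\eta}{260}\right)
 \ge p\left(1+\frac{m\eta}{260}-10t\eta\right)\ge p.
\]
Here we used $m\eta\le1$ and $m\ge2600t$. Again the hypothesis gives $K_{t,t}$.

In both cases, adjoining the spine to this $K_{t,t}$ produces a copy of $K_{u,u}$, with classes $X_1\subseteq X_0$ and $Y_1\subseteq Y_0$.

\medskip
\noindent\textbf{Embedding $H$.}
Map the big vertices of $U$ injectively into $X_1$ and those of $W$ injectively into $Y_1$. This embeds all edges between big vertices.

Next take the small vertices $v\in U$ one at a time. Let $Q$ be the set of images of the big neighbors of $v$; if there are none, put $Q=\{y_1\}$. By (b), the set $N(Q)\cap X_0$ has at least $m$ vertices. Fewer than $m$ vertices of $X$ are in use as images, so we can map $v$ to an unused vertex of this set. Afterwards all of $U$ is mapped into $X_0$, and every edge at a big vertex of $W$ is embedded.

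Finally take the small vertices $w\in W$ one at a time. The images of the neighbors of $w$ form a set $P\subseteq X_0$ with $1\le|P|\le\tau/12$. By (a), we can map $w$ to an unused vertex of $N(P)$. This completes the embedding of $H$.
\end{proof}

\section{Concluding remarks and further consequences}\label{sec:closing}

Both of our theorems concern a single graph of given density, so they apply to any number of colors.

\begin{corollary}[Any number of colors]\label{cor:q}
Let $H$ be a bipartite graph with $m$ edges and no isolated vertices. For every $q\ge2$,
\[
 r_q(H)\le16m\,q^{\lfloor\sqrt m\rfloor}.
\]
If $m$ is sufficiently large in terms of $q$, then
\[
 r_q(H)\le q^{\sqrt m-10^{-6}q^{-3}(\log_2m)^2}.
\]
\end{corollary}
\begin{proof}
The first bound is Theorem~\ref{thm:basic} combined with~\eqref{eq:ramsey}. For the second, repeat the proof of Corollary~\ref{cor:two} with $p=1/q$, noting that $h=\lceil(q/2)^{3/2}\rceil$ satisfies $h^2\le q^3$.
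\end{proof}

The first of these bounds is enough to prove the multicolor analogue of the Erd\H{o}s--Graham conjecture for large bipartite graphs, once there are at least five colors.

\begin{corollary}\label{cor:EG}
Fix $q\ge5$. If $n$ is sufficiently large, every bipartite graph $H$ with $\binom n2$ edges and no isolated vertices satisfies $r_q(H)<r_q(K_n)$.
\end{corollary}
\begin{proof}
Sawin~\cite{Sawin} proved that, for fixed $q$,
\[
 \log_2r_q(K_n)\ge\bigl(0.383796\,(q-2)+1/2-o(1)\bigr)n.
\]
Corollary~\ref{cor:q} gives $\log_2r_q(H)\le\bigl((\log_2q)/\sqrt2+o(1)\bigr)n$. At $q=5$ the first coefficient exceeds $1.65$ and the second is below $1.642$. From then on, each additional color raises the first by more than $0.38$ and the second by less than $0.19$.
\end{proof}

For two colors the same comparison would require a lower bound of about $2^{n/\sqrt2}$ for $r(K_n)$. Thus we do not settle the original conjecture of Erd\H{o}s and Graham, even for bipartite graphs.

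Finally, Theorem~\ref{thm:transfer} allows $\sigma$ to be linear in $t$. The question of an exponential improvement therefore has the same answer for bicliques as for all bipartite graphs.

\begin{corollary}[Exponential improvements]\label{cor:exp}
For each fixed $0<p\le1/2$ the following statements are equivalent.
\begin{enumerate}
\item[(i)] There is $0<\varepsilon<1$ such that $p^{-(1-\varepsilon)t}$ forces $K_{t,t}$ at density $p$ for all large $t$.
\item[(ii)] There is $0<\varepsilon'<1$ such that, for all large $m$, the number $p^{-(1-\varepsilon')\sqrt m}$ forces at density $p$ every bipartite graph with $m$ edges and no isolated vertices.
\end{enumerate}
\end{corollary}
\begin{proof}
Statement (i) is the case $H=K_{t,t}$ of (ii). Conversely, given (i), apply Theorem~\ref{thm:transfer} with $\sigma=\varepsilon t$. Since $\sigma/50=(1-o(1))\varepsilon\sqrt m/100$, statement (ii) holds with $\varepsilon'=\varepsilon/101$.
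\end{proof}

\end{document}
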